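# Operator NC functions at arbitrary base points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Augat and McCarthy proved that the derivatives of an operator NC function at a scalar point are free polynomials. We remove the scalar hypothesis on $B(H)^d$: at every point $a$, the derivatives are point-norm limits of free polynomials with coefficients in $C^*(a)$. If $C^*(a)$ contains no nonzero compact operator, or the domain contains the infinite ampliation of $a$, then local boundedness is automatic and the Taylor coefficients lie in Haagerup tensor powers of $C^*(a)$. Examples show that these hypotheses cannot be dropped. As an application we answer the question of Augat and McCarthy on non-balanced polyhedra.

## 1. Introduction

Let $H$ be an infinite-dimensional Hilbert space. For $x=(x^1,\dots,x^d)\in B(H)^d$, put $\|x\|=\max_j\|x^j\|$, and let $C^*(x)$ be the unital C\*-algebra it generates. Write $x^{(n)}$ for the direct sum of $n\le\infty$ copies of $x$, and $\mathcal K$ for the compact operators.

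A function $F:\Omega\to B(H)$ on $\Omega\subseteq B(H)^d$ is *intertwining preserving* (IP) if $Lx=yL$ implies $LF(x)=F(y)L$. As in [3], an *NC domain* is a bounded open set that is closed under $n$-fold direct sums, for some unitary identification of $H^{(n)}$ with $H$, for each finite $n$. An *NC function* is a locally bounded IP function on an NC domain. NC functions are Fréchet holomorphic [3, §2].

### Previous results

The main theorem of Augat and McCarthy [3] says that at a **scalar** point $a$, each derivative $D^kF(a)$ is a symmetric homogeneous free polynomial. Agler and McCarthy [1] had proved this assuming strong continuity. The theorem in [3] also holds with $B(H)$ replaced by certain subalgebras $\mathcal A$, described in §7.

At non-scalar points there is the Taylor–Taylor theory of Kaliuzhnyi-Verbovetskyi and Vinnikov [10]; see also [15]. Assuming uniform local boundedness, it gives coefficients that are completely bounded multilinear maps. When the centre is a tuple of finite matrices, these are polynomials with matrix coefficients, by linear algebra. For an operator centre, complete boundedness gives no such description.

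On polyhedra $B_\delta=\{x\in B(H)^d:\|\delta(x)\|<1\}$, where $\delta$ is a matrix of free polynomials, norm approximation and a realization formula are proved in [3] when $B_\delta$ is balanced. For general $\delta$, Mancuso [11] showed that $F(x)$ lies in the weakly closed algebra generated by $x$. Pascoe [12] proved pointwise approximation theorems, and approximation of contractive functions by contractive polynomials, without assuming that the domain has a scalar or matrix point.

### New results

Let $C\subseteq B(H)$ be a unital C\*-algebra, and let $\odot$ denote the algebraic tensor product. Define
$$(c_0\otimes\cdots\otimes c_k)\#(h_1,\dots,h_k)=c_0h_1c_1\cdots h_kc_k,$$
and extend linearly. A *symmetric $k$-linear $C$-polynomial* in $d$-tuples $h_1,\dots,h_k$ is a map
$$P(h_1,\dots,h_k)=\sum_{\tau\in S_k}\ \sum_{|w|=k}u_w\#\big(h_{\tau(1)}^{w_1},\dots,h_{\tau(k)}^{w_k}\big),\qquad u_w\in C^{\odot(k+1)}. \tag{1}$$
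Here $w=w_1\cdots w_k$ runs over words in $1,\dots,d$.

**Theorem A.** *Let $F$ be an NC function on an NC domain $\Omega\subseteq B(H)^d$, let $a$ be any point of $\Omega$, and let $k\ge0$. There is a net $(P_\lambda)$ of symmetric $k$-linear $C^*(a)$-polynomials such that*
$$\|D^kF(a)[h_1,\dots,h_k]-P_\lambda(h_1,\dots,h_k)\|\to0\qquad\text{for all }h_1,\dots,h_k\in B(H)^d.$$

If $C^*(a)$ is finite-dimensional, the maps (1) form a finite-dimensional space, so $D^kF(a)$ is one of them. The case $C^*(a)=\mathbb C$ is the main theorem of [3] for $B(H)$.

Under a mild condition on $a$, a stronger conclusion holds with fewer assumptions on $F$ and $\Omega$. We write $\otimes_h$ for the completed Haagerup tensor product.

**Theorem B.** *Let $\Omega\subseteq B(H)^d$ be any open set and $F$ any IP function on it. Let $a\in\Omega$ satisfy*

$(*)$ *either $C^*(a)\cap\mathcal K=0$, or $a^{(\infty)}$ is unitarily equivalent to a point of $\Omega$.*

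*Then there are $r,M>0$ and $u_w\in C^*(a)^{\otimes_h(|w|+1)}$ with $\|u_w\|_h\le Mr^{-|w|}$ such that*
$$F(a+z)=\sum_{k=0}^\infty\ \sum_{|w|=k}u_w\#(z^{w_1},\dots,z^{w_k}),\qquad\|z\|<r.$$
*The $k$-th term has norm at most $M(\|z\|/r)^k$. In particular $F$ is holomorphic near $a$, and $D^kF(a)$ is a limit of $C^*(a)$-polynomials uniformly on bounded sets.*

Condition $(*)$ holds at all scalar points and at all points of all polyhedra. Theorem B rests on the following functional calculus. Throughout, a *representation* is a unital completely contractive homomorphism acting on a separable, possibly finite-dimensional, Hilbert space. For C\*-algebras these are the unital \*-representations. The class $\Omega^\sharp$, defined in §2, consists of the direct summands of points of $\Omega$ up to similarity.

**Theorem C.** *Let $F$ be IP on an open set $\Omega\subseteq B(H)^d$. Let $A$ be a separable unital operator algebra and $x\in A^d$. Suppose $\rho(x)\in\Omega^\sharp$ for every representation $\rho$ of $A$. Then there is a unique $f\in A$ with $\rho(f)=F(\rho(x))$ for all $\rho$.*

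In §6 we apply Theorem C to non-balanced polyhedra. In §7 we show that $(*)$ cannot be dropped from Theorem B. We also treat the general algebras $\mathcal A$ of [3]. For these, local boundedness can be deleted from the scalar-point theorem, but the analogue of Theorem A is false.

### Credit and tools

Theorem C is modelled on Takesaki's duality theorem [13], the continuous functional calculus of Hadwin, Kaonga and Mathes [9], and the double commutant theorem of Blecher and Solel [5]. The case $k=0$ of Theorem A also follows from Hadwin's asymptotic double commutant theorem [8]. The direct-sum and $2\times2$ devices in Lemma 2 are standard [1, 10]. The invariant-subspace argument used below appears in [11, 12].

We use the following published results.

* **Voiculescu's theorem** [14; 7, §II.5]. Let $K$ be separable and infinite-dimensional, and let $\mathfrak D\subseteq B(K)$ be a separable unital C\*-algebra. If a representation $\sigma$ vanishes on $\mathfrak D\cap\mathcal K$, there are unitaries $U_n$ with $\|U_n^*(T\oplus\sigma(T))U_n-T\|\to0$ for all $T\in\mathfrak D$.
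* **Quasicentral approximate units** [2]. For a tuple $y$ on a separable space, there are finite-rank positive contractions $e_j\to1$ strongly with $\|ye_j-e_jy\|\to0$.
* **Krein–Šmulian** [6, §V.12]. A weak\* sequentially continuous linear functional on the dual of a separable Banach space is weak\* continuous.
* **Christensen–Sinclair and Paulsen–Smith** [4, §1.5]. For a separable unital C\*-algebra $C$, the Haagerup norm of $u\in C^{\odot(k+1)}$ is the supremum of the norms of its images under the maps $c_0\otimes\cdots\otimes c_k\mapsto\pi_0(c_0)h_1\pi_1(c_1)\cdots h_k\pi_k(c_k)$. Here the $\pi_i$ are representations and the $h_i$ are contractions.
* **Blecher–Ruan–Sinclair** [4, §2.3]. The quotient of a unital operator algebra by a proper closed ideal is, completely isometrically, a unital operator algebra.

We also use freely that a countable family of operators is a direct sum of families acting on separable spaces.

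## 2. Preliminaries

Let $F$ be IP on an open set $\Omega\subseteq B(H)^d$. Let $\Omega^\sharp$ be the class of tuples $y\in B(K)^d$, on arbitrary Hilbert spaces $K$, for which there are $x\in\Omega$ and bounded operators $V:K\to H$, $W:H\to K$ with
$$WV=1,\qquad Vy=xV,\qquad Wx=yW.$$
For such $y$ put $F(y)=WF(x)V$.

**Lemma 1.**

(a) *This extension of $F$ is well defined and preserves intertwinings.*

(b) *Each $\Omega^\sharp\cap B(K)^d$ is open. The class $\Omega^\sharp$ is closed under similarities and passage to direct summands. If $\bigoplus y_\alpha\in\Omega^\sharp$, then $F(\bigoplus y_\alpha)=\bigoplus F(y_\alpha)$.*

(c) *If $F$ is an NC function on an NC domain, then $F$ is holomorphic on each $\Omega^\sharp\cap B(K)^d$. Moreover $\Omega^\sharp$ contains every finite block upper triangular tuple whose diagonal blocks lie in $\Omega^\sharp$.*

*Proof.* (a) Suppose $Ty=y'T$, where $y'$ comes from $x',V',W'$. Then $(V'TW)x=x'(V'TW)$, so $V'TWF(x)=F(x')V'TW$. Multiplying by $W'$ on the left and $V$ on the right gives $TF(y)=F(y')T$. The case $T=1$ shows that $F$ is well defined.

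(b) For small $z$, the same $V,W$ relate $y+z$ to $x+VzW\in\Omega$. This proves openness and shows that $F(y+z)=WF(x+VzW)V$. The closure properties follow from the definition. The last assertion follows from (a), applied to the inclusions of the summands.

(c) Holomorphy follows from the formula for $F(y+z)$. The class $\Omega^\sharp$ inherits closure under finite direct sums from $\Omega$. A block triangular tuple is similar to tuples arbitrarily close to its diagonal part, so (b) applies. ∎

**Lemma 2.** *Let $\mathcal S\subseteq\Omega^\sharp$ be a class of tuples on separable spaces. Suppose that either*

(i) *$\mathcal S$ is closed under finite and countable direct sums, or*

(ii) *$F$ is an NC function on an NC domain, and $\mathcal S$ is a sufficiently small ball about a given point of $\Omega^\sharp$.*

*Then there are $r,M>0$ such that, for all $y,y'\in\mathcal S$,*
$$y+z\in\Omega^\sharp\quad\text{and}\quad\|F(y+z)\|\le M\qquad(\|z\|\le r), \tag{2}$$
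$$\|F(y)T-TF(y')\|\le\tfrac Mr\|yT-Ty'\|\qquad(T\text{ bounded}). \tag{3}$$
*Moreover $F$ is continuous in the strong operator topology on each $\mathcal S\cap B(K)^d$.*

*Proof.* In case (i), suppose (2) fails for all $r,M$. Choose $y_n\in\mathcal S$ and $\|z_n\|\le1/n$ such that either $y_n+z_n\notin\Omega^\sharp$ or $\|F(y_n+z_n)\|>n$. By openness at $\bigoplus y_n$, the tuple
$$\bigoplus_{n<N}y_n\ \oplus\ \bigoplus_{n\ge N}(y_n+z_n)$$
lies in $\Omega^\sharp$ for large $N$. This contradicts Lemma 1(b). So (2) holds, and it also holds with $y\oplus y'$ in place of $y$. In case (ii), both statements follow from local boundedness at $y_0\oplus y_0$, where $y_0$ is the centre of the ball.

Conjugating $y\oplus y'$ by $\begin{pmatrix}1&tT\\0&1\end{pmatrix}$ gives
$$F\begin{pmatrix}y&t(yT-Ty')\\0&y'\end{pmatrix}=\begin{pmatrix}F(y)&t(F(y)T-TF(y'))\\0&F(y')\end{pmatrix}.$$
Taking $t=r/\|yT-Ty'\|$ proves (3). If the denominator is zero, use Lemma 1(a).

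Finally, let $y_\lambda\to y$ strongly in $\mathcal S$, and let $\xi$ be a unit vector. For finite-rank $e$ we have $\|(y_\lambda-y)e\|\to0$. Hence (2) and (3) give
$$\limsup_\lambda\|(F(y_\lambda)-F(y))\xi\|\le\tfrac Mr\|ye-ey\|+M\|(1-e)\xi\|+\|(1-e)F(y)\xi\|.$$
The right side tends to zero along a quasicentral approximate unit. ∎

**Lemma 3.** *Let $y\in\Omega^\sharp$ act on a separable infinite-dimensional space. Let $\mathfrak D$ be a separable unital C\*-algebra containing the $y^j$, and let $\sigma$ be a representation vanishing on $\mathfrak D\cap\mathcal K$. Then $\sigma(y)\in\Omega^\sharp$. If $F$ is continuous at $y$ and $F(y)\in\mathfrak D$, then $F(\sigma(y))=\sigma(F(y))$.*

*Proof.* Take $U_n$ from Voiculescu's theorem. Then $U_n^*(y\oplus\sigma(y))U_n\to y$, so $\sigma(y)\in\Omega^\sharp$ by Lemma 1(b). Under the further hypotheses, both
$$U_n^*\big(F(y)\oplus F(\sigma(y))\big)U_n\quad\text{and}\quad U_n^*\big(F(y)\oplus\sigma(F(y))\big)U_n$$
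converge in norm to $F(y)$. Their difference has constant norm $\|F(\sigma(y))-\sigma(F(y))\|$, which must therefore be zero. ∎

## 3. Proof of Theorem C

The class $\mathcal S=\{\rho(x)\}$ satisfies (i) of Lemma 2. Fix the resulting $r$ and $M$.

**Step 1: a functional on $A^*$.** Let $\varphi\in A^*$. Extend it to a separable C\*-algebra containing $A$, and use polar decomposition and the GNS construction. This gives a representation $\rho$ and vectors with
$$\varphi=\langle\rho(\cdot)\xi,\eta\rangle,\qquad\|\xi\|=\|\eta\|=\|\varphi\|^{1/2}.$$
Whenever $\varphi=\langle\rho(\cdot)\xi,\eta\rangle$, put
$$\ell(\varphi)=\langle F(\rho(x))\xi,\eta\rangle.$$

By taking direct sums, $\ell$ is well defined and linear provided the right side vanishes when $\varphi=0$. In that case $\eta$ is orthogonal to $L=\overline{\rho(A)\xi}$. The restriction $\rho|_L$ is a representation, and the inclusion of $L$ intertwines $\rho(x)|_L$ with $\rho(x)$. Hence $F(\rho(x))\xi\in L$, as required.

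**Step 2: $\ell$ is weak\* sequentially continuous.** Let $\varphi_n\to0$ weak\*. The sequence is bounded, so $\varphi_n=\langle\rho_n(\cdot)\xi_n,\eta_n\rangle$ with bounded sequences $\xi_n,\eta_n\in K_n$.

Fix a free ultrafilter $\omega$. On the Hilbert space ultraproduct $K_\omega$, form
$$\rho_\omega=(\rho_n)_\omega,\qquad G=(F(\rho_n(x)))_\omega,\qquad\xi=(\xi_n)_\omega,\qquad\eta=(\eta_n)_\omega.$$
The operator $G$ is bounded by (2). The subspace $L=\overline{\rho_\omega(A)\xi}$ is separable, invariant, and orthogonal to $\eta$. Thus $y=\rho_\omega(x)|_L$ belongs to $\mathcal S$.

Let $T=\sum_{i=1}^N\langle\cdot,\alpha_i\rangle\beta_i$ be a finite-rank operator from $L$ to $K_\omega$. Write $\beta_i=(\beta_{i,n})_\omega$ and put
$$T_n=\sum_{i=1}^N\langle\cdot,\alpha_i\rangle\beta_{i,n}:L\to K_n.$$
The operators $\rho_n(x^j)T_n-T_ny^j$ and $F(\rho_n(x))T_n-T_nF(y)$ all vanish on the orthogonal complement of one finite-dimensional subspace of $L$, independent of $n$. Their norms therefore converge along $\omega$ to the norms of $\rho_\omega(x^j)T-Ty^j$ and $GT-TF(y)$. So (3) yields
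$$\|GT-TF(y)\|\le\tfrac Mr\|\rho_\omega(x)T-Ty\|.$$

Let $T$ run through a quasicentral approximate unit for $y$, followed by the inclusion $L\subseteq K_\omega$. The right side tends to zero, so $G\xi=F(y)\xi\in L$. Consequently
$$\lim_\omega\ell(\varphi_n)=\langle G\xi,\eta\rangle=0.$$
As $\omega$ was arbitrary, $\ell(\varphi_n)\to0$.

**Step 3.** By the Krein–Šmulian theorem there is $f\in A$ with $\ell(\varphi)=\varphi(f)$ for all $\varphi$. This says that $\rho(f)=F(\rho(x))$ for all $\rho$. Uniqueness follows from $\|f\|=\sup_\rho\|\rho(f)\|$. ∎

## 4. Proof of Theorem B

Put $C=C^*(a)$. We first show that $\pi(a)\in\Omega^\sharp$ for every representation $\pi$ of $C$.

Suppose $C\cap\mathcal K=0$. Each $c\in C$ then has essential norm $\|c\|$, so $\|c\xi_n\|\to\|c\|$ along some orthonormal sequence. Choose a separable reducing subspace $K$ containing such a sequence for each $c$ in a countable dense subset of $C$. No nonzero element of $C$ restricts to a compact operator on $K$. Lemma 3, applied to $a|_K$, proves the claim. In the second case of $(*)$, apply this argument to the point of $\Omega$ equivalent to $a^{(\infty)}$.

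Lemma 2(i), with $\mathcal S=\{\pi(a)\}$, now gives constants $r,M$. Decrease $r$ so that $\Omega$ contains the closed ball of radius $r$ about $a$.

Let $C\langle z\rangle=\bigoplus_wC^{\odot(|w|+1)}$ be the algebra of polynomials with monomials $c_0z^{w_1}c_1\cdots z^{w_k}c_k$. Write $p_w$ for the $w$-component of $p$. We may evaluate $p$ at any pair $(\pi,z)$, where $\pi$ is a representation of $C$ and $z$ is a tuple on the same space with $\|z\|\le r$. Let $A$ be the closure of the image of $C\langle z\rangle$ under the direct sum of all these evaluations. It is a separable unital operator algebra.

A representation of $A$ restricts to a representation of $C$ and sends $z$ to a tuple of norm at most $r$. By (2), Theorem C applies to $a+z\in A^d$. We obtain polynomials $p_n$, converging in $A$ to an element of norm at most $M$, such that
$$p_n(\pi,z)\to F(\pi(a)+z)\qquad\text{uniformly in }(\pi,z). \tag{4}$$

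We claim that
$$\|p_w\|_h\le r^{-|w|}\|p\|_A\qquad(p\in C\langle z\rangle).$$
Let $k=|w|$, and take representations $\pi_0,\dots,\pi_k$ and contractions $h_1,\dots,h_k$ between their spaces. Put $\pi=\bigoplus\pi_i$. Let the $(i-1,i)$ block of $z$ have $rh_i$ in coordinate $w_i$, and let all other entries of $z$ be zero. The $(0,k)$ block of $p(\pi,z)$ is $r^k$ times the image of $p_w$ under $\pi_0(\cdot)h_1\cdots h_k\pi_k(\cdot)$. The formula for the Haagerup norm proves the claim.

Hence $u_w=\lim_n(p_n)_w$ exists in the Haagerup tensor product, and $\|u_w\|_h\le Mr^{-|w|}$.

By decomposing into separable summands, (4) also holds for the identity representation on $H$. So for $0<\|z\|<r$, the function $\zeta\mapsto F(a+\zeta z)$ is a uniform limit of polynomials on $|\zeta|\le r/\|z\|$ and is bounded there by $M$. Its $k$-th Taylor coefficient is
$$\lim_n\sum_{|w|=k}(p_n)_w\#(z^{w_1},\dots,z^{w_k})=\sum_{|w|=k}u_w\#(z^{w_1},\dots,z^{w_k}).$$
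Cauchy's estimates give the expansion and the bound on its terms. By polarization, $D^kF(a)$ is given by (1) with these $u_w$. ∎

## 5. Proof of Theorem A

Now $F$ is an NC function on an NC domain. Infinite ampliations of $a$ need not lie in $\Omega^\sharp$, so Theorem C is unavailable. We treat the compact and essential parts of $C^*(a)$ separately.

Until the last step of this section, $a\in\Omega^\sharp$ acts on a separable infinite-dimensional space $K$. Put $C=C^*(a)$ and $J=C\cap\mathcal K$, and fix a word $w$ of length $k$.

### Chains

A *chain* is a list
$$\gamma=(h_0,\pi_0,h_1,\pi_1,\dots,h_k,\pi_k,h_{k+1}).$$
Here $\pi_i$ is a representation of $C$ on $K_i$ with $\pi_i(a)\in\Omega^\sharp$, and $h_i:K_i\to K_{i-1}$ is a bounded operator. The end spaces $K_{-1}$ and $K_{k+1}$ are arbitrary.

Let $X_\gamma$ be the bidiagonal tuple on $K_0\oplus\dots\oplus K_k$ with diagonal blocks $\pi_i(a)$, whose $(i-1,i)$ block is $h_i$ in coordinate $w_i$ and zero in the other coordinates. It lies in $\Omega^\sharp$ by Lemma 1(c). Define
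$$\Psi(\gamma)=h_0\,F(X_\gamma)_{0,k}\,h_{k+1}.$$
For $u=c_0\otimes\dots\otimes c_k$, put $u(\gamma)=h_0\pi_0(c_0)h_1\cdots\pi_k(c_k)h_{k+1}$, and extend linearly. Set
$$Y(\gamma)=\{u(\gamma):u\in C^{\odot(k+1)}\}.$$
Both $\Psi$ and each $u$ respect direct sums of chains, whenever the sum is a chain.

**Lemma 4.** *Let $\Theta$ denote either $\Psi$ or an element $u\in C^{\odot(k+1)}$.*

(a) *If $T\pi_i(\cdot)=\pi_i'(\cdot)T$, then*
$$\Theta(\dots,h_iT,\pi_i,h_{i+1},\dots)=\Theta(\dots,h_i,\pi_i',Th_{i+1},\dots).$$

(b) *For fixed $\pi_0,\dots,\pi_k$, the map $\Theta$ is bounded and multilinear in $(h_0,\dots,h_{k+1})$, and strongly continuous on bounded sets.*

(c) *$\Psi(\gamma)\xi\in\overline{Y(\gamma)\xi}$ for every vector $\xi$.*

*Proof.* For $\Theta=u$, parts (a) and (b) are clear. Consider $\Psi$.

(a) The operator $\operatorname{diag}(1,\dots,T,\dots,1)$ intertwines the two bidiagonal tuples.

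(b) The map $\Psi$ is entire. By (a) with scalar $T$, it is homogeneous of degree one in each $h_i$. It is therefore bounded and multilinear. By homogeneity, it suffices to prove strong continuity for small $h_i$. This is Lemma 2(ii) at $\bigoplus\pi_i(a)$.

(c) Put $L_k=\overline{\pi_k(C)h_{k+1}\xi}$ and $L_{i-1}=\overline{\operatorname{span}}\,\pi_{i-1}(C)h_iL_i$. Each $L_i$ reduces $\pi_i$, and $L=\bigoplus L_i$ is invariant for $X_\gamma$. By Lemma 1(b) and (c), $X_\gamma|_L\in\Omega^\sharp$. The inclusion of $L$ is an intertwiner, so $F(X_\gamma)L\subseteq L$. Hence $\Psi(\gamma)\xi\in h_0L_0\subseteq\overline{Y(\gamma)\xi}$. ∎

When all $\pi_i$ are the identity representation and all $h_i\in B(K)$, we write simply $\gamma=(h_0,\dots,h_{k+1})$.

### The compact part

We use the structure theory of C\*-algebras of compact operators [7, §I.10]. There is a decomposition $\overline{JK}=\bigoplus_\alpha N_\alpha^{(m_\alpha)}$, with every $m_\alpha$ finite, in which $J$ is the $c_0$-sum of the algebras $\mathcal K(N_\alpha)^{(m_\alpha)}$. Since $J$ is an ideal, $C$ acts on the $\alpha$-th summand as $m_\alpha$ copies of a representation on $N_\alpha$.

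**Lemma 5.** *Let $\gamma=(h_0,\dots,h_{k+1})$. Suppose $h_i=h_ip$ and $h_{i+1}=ph_{i+1}$ for some $0\le i\le k$ and some projection $p\in J$. Then $\Psi(\gamma)$ lies in the weak\* closure of $Y(\gamma)$.*

*Proof.* The projection $p$ is a finite sum of minimal projections of $J$. Replacing $h_i,h_{i+1}$ by $h_ie,e'h_{i+1}$, with $e,e'\in J$, can only shrink $Y(\gamma)$. By multilinearity we may thus assume that $h_i=h_ie$ and $h_{i+1}=e'h_{i+1}$, where $e,e'$ are minimal projections of $J$.

Let $N^{(m)}$ be the summand supporting $e'$, and let $\pi$ be the corresponding representation of $C$ on $N$. Let $v_1,\dots,v_m:N\to K$ be the coordinate isometries. They intertwine $\pi$ with the identity representation, and $\sum_\nu v_\nu v_\nu^*e'=e'$. Both $\pi(e)$ and $\pi(e')$ have rank at most one.

Define a chain $\tilde\gamma$ as follows.

* Its $i$-th representation is $\pi$, and the others are $\mathrm{id}^{(m)}$.
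* $\tilde h_i:N\to K^{(m)}$ is the column $(h_iv_\nu)_\nu$.
* $\tilde h_{i+1}:K^{(m)}\to N$ is the row $(v_\nu^*h_{i+1})_\nu$.
* $\tilde h_j=h_j^{(m)}$ for all other $j$.

Let $\Theta$ be as in Lemma 4. Moving the coordinate maps of $K^{(m)}$ inward by Lemma 4(a), we find that the $(\nu,\nu)$ entry of $\Theta(\tilde\gamma)\in M_m(B(K))$ is
$$\Theta(\dots,h_iv_\nu,\pi,v_\nu^*h_{i+1},\dots)=\Theta(\dots,h_i,\mathrm{id},v_\nu v_\nu^*h_{i+1},\dots).$$
So the sum of the diagonal entries of $\Theta(\tilde\gamma)$ is $\Theta(\gamma)$. Summing diagonal entries is weak\* continuous, so it suffices to prove the conclusion for $\tilde\gamma$.

We have $\tilde h_i=\tilde h_i\pi(e)$ and $\tilde h_{i+1}=\pi(e')\tilde h_{i+1}$. The space $\pi(e)\pi(C)\pi(e')$ is spanned by one operator of rank at most one, and the coefficients to its left and right vary independently. Therefore
$$Y(\tilde\gamma)=\operatorname{span}\{\langle\cdot,\eta\rangle\xi:\xi\in L,\ \eta\in R\}$$
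for some linear subspaces $L,R\subseteq K^{(m)}$. The weak\* closure of this space consists of all operators that have range in $\overline L$ and vanish on $R^\perp$. By Lemma 4(c), $\Psi(\tilde\gamma)$ is such an operator. ∎

### Norm approximation

**Proposition 6.** *For every $\gamma=(h_0,\dots,h_{k+1})$, the operator $\Psi(\gamma)$ lies in the norm closure of $Y(\gamma)$.*

*Proof.* Let $\mathfrak D$ be the separable C\*-algebra generated by $C$, $\mathcal K$, the $h_i$, and the entries of $F(X_\gamma)$. Let $\psi\in\mathfrak D^*$ annihilate $Y(\gamma)$. By the Hahn–Banach theorem, it suffices to show that $\psi(\Psi(\gamma))=0$.

Write $\psi=\psi_1+\psi_2$, where $\psi_1$ is the normal functional on $B(K)$ that agrees with $\psi$ on $\mathcal K$. Then
$$\psi_1(T)=\langle T^{(\infty)}\xi_1,\eta_1\rangle,\qquad\psi_2(T)=\langle\sigma(T)\xi_2,\eta_2\rangle,$$
for suitable vectors and a representation $\sigma$ of $\mathfrak D$ vanishing on $\mathcal K$.

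Let $q\in C'$ be the projection onto $\overline{JK}$, and choose projections $p_n\in J$ increasing strongly to $q$. For $0\le j\le k+1$, let $\gamma_j$ be $\gamma$ with $h_i$ replaced by $h_iq^\perp$ for all $i<j$. Thus $\gamma_0=\gamma$. For $j\le k$, let $\gamma_{j,n}$ be $\gamma_j$ with $h_j,h_{j+1}$ replaced by $h_jp_n,\ p_nh_{j+1}$. For $\Theta=\Psi$ or $\Theta=u$, Lemma 4(a) and (b) give
$$\Theta(\gamma_j)-\Theta(\gamma_{j+1})=\Theta(h_0q^\perp,\dots,h_{j-1}q^\perp,h_jq,qh_{j+1},\dots)=\lim_n\Theta(\gamma_{j,n}), \tag{5}$$
where the limit is a bounded strong limit.

The functional $\psi_1$ annihilates $Y(\gamma_{j,n})$. Indeed, replacing each $q^\perp$ by $1-p_l$ exhibits $u(\gamma_{j,n})$ as a bounded strong limit, as $l\to\infty$, of compact elements of $Y(\gamma)$. On such elements $\psi_1=\psi=0$.

By Lemma 5, $\psi_1$ also annihilates $\Psi(\gamma_{j,n})$. Summing (5) over $j$, we obtain
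$$\psi_1(\Theta(\gamma))=\psi_1(\Theta(\gamma_{k+1})).$$

Let $\iota:q^\perp K\to K$ be the inclusion, and let $\rho$ be the restriction of $C$ to $q^\perp K$. By Lemma 4(a), $\Theta(\gamma_{k+1})=\Theta(\gamma')$, where
$$\gamma'=(h_0\iota,\rho,\iota^*h_1\iota,\rho,\dots,\rho,\iota^*h_{k+1}).$$
Next put $\sigma\gamma=(\sigma(h_0),\sigma|_C,\sigma(h_1),\dots,\sigma|_C,\sigma(h_{k+1}))$. Lemma 3, applied to $a$ and then to $X_\gamma$ and $M_{k+1}(\mathfrak D)$, shows that this is a chain and that $\sigma(\Theta(\gamma))=\Theta(\sigma\gamma)$.

The representation $\rho^{(\infty)}\oplus\sigma|_C$ vanishes on $J$. By Lemma 3 again, $\Gamma=(\gamma')^{(\infty)}\oplus\sigma\gamma$ is a chain. With $\xi=\xi_1\oplus\xi_2$ and $\eta=\eta_1\oplus\eta_2$, we have shown that
$$\psi(\Theta(\gamma))=\langle\Theta(\Gamma)\xi,\eta\rangle.$$
Taking $\Theta=u$ shows that $\eta\perp Y(\Gamma)\xi$. Taking $\Theta=\Psi$ and using Lemma 4(c) gives $\psi(\Psi(\gamma))=0$. ∎

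### Completion of the proof

Return to $a\in\Omega\subseteq B(H)^d$. For operators $g_1,\dots,g_k$ on $H$, let $\Phi_w(g_1,\dots,g_k)$ be the $(0,k)$ entry of $F$ at the bidiagonal tuple built as above from $a$, $w$ and the $g_i$.

By [3, §3], the difference-differential operator $\Delta^kF(a,\dots,a)$ is $k$-linear, and
$$D^kF(a)[h,\dots,h]=k!\,\Delta^kF(a,\dots,a)[h,\dots,h].$$
The maps $\Phi_w$ are its coordinate components. Polarization gives
$$D^kF(a)[h_1,\dots,h_k]=\sum_{\tau\in S_k}\sum_{|w|=k}\Phi_w\big(h_{\tau(1)}^{w_1},\dots,h_{\tau(k)}^{w_k}\big).$$
It therefore suffices to approximate each $\Phi_w$ in norm by a single map $u\#(\cdot)$ at finitely many given $k$-tuples $g_{[1]},\dots,g_{[N]}$ of operators.

These operators, the values $\Phi_w(g_{[t]})$, and $a$ generate a separable C\*-algebra. Choose a separable infinite-dimensional reducing subspace $K$ on which it acts faithfully. Apply Proposition 6 to $(a|_K)^{(N)}$, with $h_0=h_{k+1}=1$ and $(h_1,\dots,h_k)=\bigoplus_tg_{[t]}|_K$. For each $\varepsilon>0$ we obtain $u\in C^*(a)^{\odot(k+1)}$ with
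$$\|\Phi_w(g_{[t]})-u\#g_{[t]}\|<\varepsilon\qquad(1\le t\le N).$$
This holds first on $K$, and then on $H$ by faithfulness. ∎

## 6. Non-balanced polyhedra

Augat and McCarthy [3, §6] prove strong continuity, a realization formula, and uniqueness of extension from matrices when $B_\delta$ is balanced. They ask whether these results hold in general. The first two do, and the third does not.

For an $l\times m$ matrix $\delta$, a *realization* of $F$ is an isometry $(V_{ij}):\mathbb C\oplus\mathcal M^l\to\mathbb C\oplus\mathcal M^m$, with $\mathcal M$ a Hilbert space, such that
$$F(x)=V_{11}+V_{12}\,\delta(x)\,[1-V_{22}\,\delta(x)]^{-1}V_{21}.$$
Identity tensor factors are suppressed here.

**Corollary 7.** *Let $F$ be IP on an arbitrary nonempty $B_\delta$.*

(a) *On each set $E=\{x:\|\delta(x)\|\le s,\ \|x\|\le R\}$ with $s<1$, $F$ is a uniform limit of free polynomials. Hence $F$ is strongly continuous on $E$, and $F(x)$ lies in the norm-closed unital algebra generated by $x$.*

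(b) *If $\sup\|F\|\le1$, then $F$ has a realization.*

(c) *There is a bounded $B_\delta$ containing $0$ that carries a nonzero bounded NC function vanishing at all matrix points.*

Part (a) improves the weak closure in [11] to the norm closure. Parts (a) and (b) overlap with Pascoe's Oka–Weil–Kaplansky theorem [12], and we include them as applications of Theorem C.

*Proof.* Every tuple $y$ on a separable space with $\|\delta(y)\|<1$ lies in $B_\delta^\sharp$, because a multiple of it is unitarily equivalent to a point of $B_\delta$.

(a) Assume $E\neq\emptyset$, and let $A$ be the closure of the free polynomials in $\ell^\infty(E,B(H))$. Every representation satisfies $\|\delta(\rho(x))\|\le s$, so Theorem C gives $f\in A$. Each point of $E$ is a direct sum of tuples that define representations of $A$. Hence $f=F|_E$.

(b) We use Oka's device of adding variables. Let $y$ be an $l\times m$ matrix of new variables, and put $r_n=1-1/n$. Let $\mathcal B_n$ be the uniform closure of the free polynomials in $(x,y)$ on $\{\|x\|\le n,\ \|y\|\le r_n\}$, where $\|y\|$ is the operator matrix norm. Let $A_n$ be its quotient by the closed ideal generated by the entries of $y-\delta(x)$. This ideal is proper for large $n$, since $B_\delta\ne\emptyset$.

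Representations of $A_n$ satisfy $\|\delta(\rho(x))\|\le r_n$. So Theorem C gives $f_n\in A_n$ with $\|f_n\|\le1$. Lift it to $g_n\in\mathcal B_n$ with $\|g_n\|\le1+1/n$. Then
$$g_n(x,\delta(x))=F(x)\qquad\text{whenever }\|x\|\le n,\ \|\delta(x)\|\le r_n.$$
Put $G_n(y)=g_n(0,y)$. The Schwarz lemma for $\zeta\mapsto g_n(\zeta x,y)-g_n(0,y)$ gives $\|g_n(x,y)-G_n(y)\|\le4\|x\|/n$. Hence $G_n(\delta(x))\to F(x)$ for every $x\in B_\delta$.

The degree-$k$ homogeneous part of $G_n$ is a free polynomial, bounded by $2r_n^{-k}$ on $\|y\|\le1$. For fixed $k$ these lie in a finite-dimensional space. By a diagonal argument, a subsequence of $(G_n)$ converges uniformly on every ball $\|y\|\le s<1$. Its limit $G$ is a contractive NC function on $\{\|y\|<1\}$, and $F=G\circ\delta$. That ball is balanced, so $G$ has a realization by [3, §6]. Substitute $y=\delta(x)$.

(c) In two variables $x,y$, put $X=x+1-xy$ and $Y=y+1-xy$. Let
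$$\delta=\operatorname{diag}\big(x/2,\ y/2,\ 2(XY-1)\big),\qquad F=1-Y(XY)^{-1}X.$$
Then $\delta(0)=0$, and $F$ is a bounded NC function on the bounded set $B_\delta$. At a matrix point, invertibility of $XY$ forces that of $X$ and $Y$, so $F=0$. This is a classical rational identity. At $(x,y)=(S^*,S)$, with $S$ a nonunitary isometry, we have $XY=1$ and $F=1-SS^*\ne0$. ∎

## 7. Sharpness, and general algebras

### Condition $(*)$ cannot be dropped

Let $H$ be separable, and write $\|\cdot\|_e$ for the essential norm.

**Example 8 (continuity is not automatic).** On the NC domain $\{t\in B(H):\|t\|<3,\ \|t\|_e<1\}$, let $F(t)$ be the Riesz idempotent of $t$ at the point $2$, taken to be $0$ if $2\notin\operatorname{sp}t$. This function is IP. It is discontinuous at $2p$, for $p$ a rank-one projection.

**Example 9 (the coefficients need not be Haagerup tensors).** Let $\Omega$ be the NC domain of triples $(x^1,x^2,t)$ with
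$$\|[x^1\ x^2]\|<1,\qquad\|t\|<3,\qquad\|t\|_e<1,\qquad\operatorname{sp}t\cap\mathbb T=\emptyset.$$
Let $Q(t)$ be the Riesz idempotent for the part of the spectrum outside the unit circle. It is continuous and has finite, locally constant rank. Put
$$F(x,t)=\sum_{n\ge0}\sum_{|w|=n}x^wQ(t)x^w,\qquad x^w=x^{w_1}\cdots x^{w_n}.$$
If $s=\|[x^1\ x^2]\|$, then $\sum_{|w|=n}\|(x^w)^*\eta\|^2\le s^{2n}\|\eta\|^2$. Applying Cauchy–Schwarz to the rank-one summands of $Q(t)$ bounds the $n$-th term by $s^{2n}$ times the trace norm of $Q(t)$. So $F$ is an NC function.

Let $S_1,S_2$ be the left creation operators on the Fock space $\mathcal F$, with basis $(e_v)$ indexed by words. Take $s=0.9$ and
$$a=(sS_1,sS_2,0)\oplus(0,0,2)\quad\text{on }\mathcal F\oplus\mathbb C.$$
Consider directions $h_1:\mathbb C\to\mathcal F$ and $h_2:\mathcal F\to\mathbb C$ in the variable $t$. The residue of $\zeta^{-2}(\zeta-2)^{-1}$ at $2$ is $1/4$, so the compression of $D^2F(a)[h_1,h_2]$ to $\mathcal F$ is
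$$\Lambda(h_1,h_2)=\tfrac14\sum_ws^{2|w|}S^wh_1h_2S^w.$$

Suppose the expansion in Theorem B held at $a$. Since $\mathcal F$ reduces $C^*(a)$, $\Lambda$ would be the compression of $u_{33}\#(h_1,h_2)$. The row $(e_v)_{|v|=n}$ and the column $(e_v^*)_{|v|=n}$ have norm one, so
$$\Big\|\sum_{|v|=n}\Lambda(e_v,e_v^*)\Big\|\le\|u_{33}\|_h\qquad\text{for all }n.$$
But this sum sends the vacuum vector to $\frac14s^{2n}\sum_{|w|=n}e_{ww}$, whose norm $\frac14(s^2\sqrt2)^n$ tends to infinity. This is a contradiction.

### General algebras

The setting of [3] is a norm-closed unital algebra $\mathcal A\subseteq B(H)$ with unitaries $U_n:H^{(n)}\to H$ such that $U_n\mathcal T_n(\mathcal A)U_n^*\subseteq\mathcal A$ for all $n$. Here $\mathcal T_n(\mathcal A)$ denotes the upper triangular matrices over $\mathcal A$. Domains are open subsets of $\mathcal A^d$.

**Proposition 10.** *For any such $\mathcal A$, let $F$ be IP on any open subset of $\mathcal A^d$ containing a scalar point $a$. Then $F$ is bounded near $a$. Hence the main theorem of [3] holds without assuming local boundedness or closure under direct sums.*

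*Proof.* We may assume $a=0$. Write $U_2=[V_1\ V_2]$. The isometries $W_n=V_2^nV_1$ have orthogonal ranges and satisfy $W_n\mathcal AW_n^*\subseteq\mathcal A$.

Let the domain contain the ball of radius $r$, and suppose $F$ is unbounded on every ball about $0$. Choose $x_n$ with $\|x_n\|\le2^{-n}r$ and $\|F(x_n)\|\ge n$, for $n\ge1$. The series $x=\sum_nW_nx_nW_n^*$ converges in $\mathcal A^d$, and $\|x\|\le r/2$. From $xW_n=W_nx_n$ we get $\|F(x)\|\ge n$ for all $n$, which is absurd.

A ball about $0$ is an NC domain, so the theorem of [3] applies on a small ball. ∎

**Example 11 (Theorems A and B fail for some $\mathcal A$).** Let $Te_n=\beta_ne_{n+1}$ on $\ell^2(\mathbb Z)$, where $\beta_n=1/j$ for $n\in\{2^j-1,2^j\}$, $j\ge2$, and $\beta_n=1$ otherwise. Put
$$a=(0\oplus T)\otimes1\quad\text{on }(\mathbb C\oplus\ell^2(\mathbb Z))\otimes\ell^2,\qquad\mathcal A=\{a\}'.$$
Since $a^{(n)}$ is unitarily equivalent to $a$, the algebra $\mathcal A$ satisfies the hypothesis above, and $\Omega=\{x\in\mathcal A:\|x-a\|<1/4\}$ is an NC domain. Also $C^*(a)\cap\mathcal K=0$.

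Let $P$ be the projection onto $\ker a=\ker a^*$. It commutes with $\mathcal A$. The product of $n$ consecutive weights, starting from a fixed index in either direction, has $n$-th root tending to $1$. So
$$\|a^n\xi\|^{1/n}\to1\quad\text{and}\quad\|a^{*n}\xi\|^{1/n}\to1\qquad(0\ne\xi\in P^\perp H). \tag{6}$$

Suppose $L(a+g)=(a+g')L$, with $a+g,\ a+g'\in\Omega$. The corner $N=P^\perp LP$ satisfies $aN=Ng-g'N$. Since $g'$ commutes with $a$, induction gives $\|a^nN\|\le2^{-n}\|N\|$, so $N=0$ by (6). Likewise $N'=PLP^\perp$ satisfies $\|N'a^n\|\le2^{-n}\|N'\|$, so $N'=0$. Thus $L$ commutes with $P$.

It follows that $F(x)=Pe^x$ is a bounded NC function on $\Omega$, and $D^kF(a)[1,\dots,1]=P$ for every $k$.

Let $c$ be a \*-polynomial in $a$ with constant term $\lambda$. Testing on $\ker a$ gives $\|c-P\|\ge|\lambda-1|$. Since $Te_{2^j}\to0$ and $T^*e_{2^j}\to0$, we also have $\|c-P\|\ge|\lambda|$. Hence $\operatorname{dist}(P,C^*(a))\ge1/2$. Every $C^*(a)$-polynomial takes a value in $C^*(a)$ at $(1,\dots,1)$, so no derivative of $F$ at $a$ is a point-norm limit of such polynomials.
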